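\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist{itemsep=0pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}
\title{Explicit laws for finite groups with abelian Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For each prime $p$ we give an explicit recursive sequence of words $u_n(x,y)$ such that a finite group has abelian Sylow $p$-subgroups if and only if $u_n$ is a law in it for all large $n$. This answers a question of R.\ Brandl, Problem 11.15 in the Kourovka Notebook. The words come from two fixed substitutions, applied in the order prescribed by the binary digits of $1,2,3,\dots$. The construction extends to the groups whose Sylow $p$-subgroups satisfy any given law.
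\smallskip

\noindent AMS classification (2020): 20D20, 20E10, 20F45
\end{abstract}

\section{Introduction}
In 1981, Brandl \cite{brandl} studied the classes of finite groups that are closed under subgroups, quotients and finite direct products. Each such class is \emph{characterized} by some sequence of words, in the sense that a finite group lies in the class if and only if all but finitely many of the words are laws in it; see also Eilenberg and Sch\"utzenberger \cite{ES}. This is an existence theorem, and finding a formula for the words is a separate problem for each class. For nilpotent groups the Engel words serve, by a theorem of Zorn \cite{zorn}. For soluble groups, after work of Brandl and Wilson \cite{BW}, recursive sequences in two variables were found by Bandman, Greuel, Grunewald, Kunyavski\u{\i}, Pfister and Plotkin \cite{six} and by Bray, Wilson and Wilson \cite{BWW}.

Brandl gave an explicit sequence in two variables for the groups with abelian Sylow $2$-subgroups. In Problem 11.15 of the Kourovka Notebook \cite{kourovka}, posed in 1990, he asked for such a sequence for the groups with abelian Sylow $p$-subgroups when $p$ is odd. Here we give one for every prime $p$.

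Consider the following two operations on quadruples of group elements:
$$\sigma_0(x,y,z,t)=(x,\ y,\ zx,\ 1),\qquad
\sigma_1(x,y,z,t)=(y,\ xt^p,\ t^{-1}z,\ t^{-1}z).$$
To \emph{apply} a string of binary digits means to apply the corresponding operations, reading from left to right. Let $c(n)$ be the binary expansion of $n$ followed by the digits $011$. Start from $(x,y,1,1)$, where $x,y$ are free generators, and apply $c(1),c(2),\dots,c(n)$ in turn. The result has the form $(a_n,b_n,1,1)$, and we put
$$u_n(x,y)=[a_n,b_n]=a_n^{-1}b_n^{-1}a_nb_n.$$
For example, $c(1)=1011$ and $c(2)=10011$, and these give
$$(a_1,b_1)=(y,\ xy^p),\qquad (a_2,b_2)=\big(xy^p,\ y(xy^p)^{2p}\big).$$

\begin{theorem}\label{main}
The following conditions on a finite group $G$ are equivalent:
\begin{enumerate}
\item[\rm(a)] the Sylow $p$-subgroups of $G$ are abelian;
\item[\rm(b)] $u_n$ is a law in $G$ for some $n$;
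\item[\rm(c)] $u_n$ is a law in $G$ for all $n\geqslant 2^{|G|^8}$.
\end{enumerate}
Moreover, if elements $g,h$ of any group satisfy $u_n(g,h)=1$, then $u_{n+1}(g,h)=1$.
\end{theorem}

The bound in (c) is crude, and we do not know the true rate of growth of the least suitable $n$.

Theorem \ref{main} holds because the recursion eventually carries every pair of elements of $G$ into a $p$-subgroup, while it does not shrink a subgroup that is already a $p$-group. In Section 2 we define in the same way, for each $d\geqslant2$, a sequence of $d$-tuples $\ba_n$ of words in $d$ variables; for $d=2$ we have $\ba_n=(a_n,b_n)$.

\begin{theorem}\label{descent}
Let $G$ be a finite group and $\bg\in G^d$.
\begin{enumerate}
\item[\rm(a)] If $n\geqslant 2^{|G|^{2d+4}}$ then $\ba_n(\bg)$ generates a $p$-subgroup of $G$.
\item[\rm(b)] If $\bg$ generates a $p$-subgroup $H$, then $\ba_n(\bg)$ generates $H$ for every $n$.
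\end{enumerate}
\end{theorem}

Thus commutativity can be replaced by any law. For instance, we obtain explicit sequences for the groups whose Sylow $p$-subgroups have class at most $c$, or derived length at most $\ell$.

\begin{corollary}\label{anylaw}
Let $w$ be a word in $d$ variables and $G$ a finite group. If $w$ is a law in the Sylow $p$-subgroups of $G$, then $w(\ba_n)$ is a law in $G$ for all $n\geqslant 2^{|G|^{2d+4}}$. Otherwise none of the words $w(\ba_n)$ is a law in $G$.
\end{corollary}

A small change deals with all primes at once.

\begin{theorem}\label{Agroups}
Define words $v_n(x,y)$ in the same way as the words $u_n(x,y)$, but with $t^p$ replaced by $[t,y]$ in the definition of $\sigma_1$. If all Sylow subgroups of a finite group $G$ are abelian, then $v_n$ is a law in $G$ for all $n\geqslant 2^{|G|^8}$. Otherwise none of the words $v_n$ is a law in $G$.
\end{theorem}

The proofs of these results are elementary, and in particular they do not use the classification of the finite simple groups. In Section 5 we modify the tuples $\ba_n$ so that they converge, in each finite group $G$, to a retraction of $G^d$ onto the set of tuples that generate $p$-subgroups.

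The Engel words and the words of \cite{BWW} are obtained by iterating one endomorphism of a free group. Our recursion uses two substitutions and two auxiliary variables, and the last theorem gives reasons for both features. Its first part is an application of the method of Borisov and Sapir \cite{BS}; Belov and Erschler \cite{BE} used that method to show that no iterated identity holds in all finite groups. We write $F_k$ for the free group of rank $k$.

\begin{theorem}\label{limits}
\begin{enumerate}
\item[\rm(a)] Let $\phi$ be an endomorphism of $F_k$ and $w\in F_k$. Then the sequence $(\phi^n(w))$ does not characterize the finite groups with abelian Sylow $p$-subgroups.
\item[\rm(b)] No sequence of $d$-tuples with the properties in Theorem $\ref{descent}$ can be obtained by composing endomorphisms of $F_d$ taken from a finite set.
\end{enumerate}
\end{theorem}

Part (a) does not cover a single substitution whose auxiliary variables are given special initial values, as in \cite{six}. We do not know whether a recursion of that kind can characterize the groups with abelian Sylow $p$-subgroups.

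\section{Preliminary results and reductions}

Fix $d\geqslant2$ and a word $f(t,y)$ with $f(1,y)=1$. We take $f=t^p$ everywhere except in Section 4, where $f=[t,y]$.

A \emph{state} of a group $G$ is an element $(x_1,\dots,x_d;z,t)$ of $G^{d+2}$; subscripts are read modulo $d$. A state is \emph{clean} if $z=t=1$, and we identify the clean states with the elements of $G^d$. Define
\begin{align*}
\sigma_0(x_1,\dots,x_d;z,t)&=(x_1,\dots,x_d;\ zx_1,\ 1),\\
\sigma_1(x_1,\dots,x_d;z,t)&=\big(x_2,\dots,x_d,\ x_1f(t,x_2);\ t^{-1}z,\ t^{-1}z\big).
\end{align*}
One state is \emph{reachable} from another if it is obtained from it by applying some string, possibly empty. For a state $\xi$ we write $\langle\xi\rangle$ for the subgroup generated by all $d+2$ of its entries.

Since $f(1,y)=1$, the strings $1$ and $11$ act as follows on a state with last entry $1$:
\begin{align}
1\colon\quad(x_1,\dots,x_d;z,1)&\longmapsto(x_2,\dots,x_{d+1};\ z,\ z),\label{one}\\
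11\colon\quad(x_1,\dots,x_d;z,1)&\longmapsto\big(x_3,\dots,x_{d+1},\ x_2f(z,x_3);\ 1,\ 1\big).\label{oneone}
\end{align}

\begin{lemma}\label{basic}
\begin{enumerate}
\item[\rm(a)] If $\eta$ is reachable from $\xi$ then $\langle\eta\rangle\leqslant\langle\xi\rangle$.
\item[\rm(b)] A string ending in $011$ takes every state to a clean state.
\end{enumerate}
\end{lemma}
\begin{proof}
The entries of $\eta$ are words in the entries of $\xi$, and this gives (a). The digit $0$ makes the last entry of a state equal to $1$, so (b) follows from \eqref{oneone}.
\end{proof}

By (b), the string $c(n)$ induces a map $\tau_n\colon G^d\to G^d$ on the clean states. Its components are words that do not depend on $G$. We define $\ba_n$ to be the $d$-tuple of words giving the map
$$\tau_n\circ\dots\circ\tau_2\circ\tau_1.$$

The next lemma explains the choice of $\sigma_0$ and $\sigma_1$. The entry $z$ can be used to build up any element of the subgroup generated by $x_1,\dots,x_d$, and the string $11$ then uses this element and erases it.

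\begin{lemma}\label{move}
Let $G$ be finite, let $\bx=(x_1,\dots,x_d)$ be a clean state, and let $h\in\langle\bx\rangle$. For each $i$, the clean state obtained from $\bx$ by replacing $x_i$ with $x_if(h,x_{i+1})$ is reachable from $\bx$.
\end{lemma}
\begin{proof}
Let $r$ be the string consisting of the digit $1$ followed by $|G|$ zeros. By \eqref{one}, and because $x_2^{|G|}=1$, it acts by
$$(x_1,\dots,x_d;z,1)\longmapsto(x_2,\dots,x_d,x_1;z,1).$$
So in a state with last entry $1$ we may rotate the first $d$ entries at will. If we rotate $x_j$ into the first place, apply the digit $0$ and rotate back, then $z$ is replaced by $zx_j$ and nothing else changes.

Since $G$ is finite, $h$ is a product of elements $x_j$ without inverses. Hence $(x_1,\dots,x_d;h,1)$ is reachable from $\bx$. Now rotate $x_i$ into the second place, apply $11$, and rotate the entries back to their original order. By \eqref{oneone} the result is the required state.
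\end{proof}

The string supplied by Lemma \ref{move} depends on $G$ and on $\bx$. We remove this dependence with a standard argument from the theory of synchronizing automata (see \cite{volkov}), together with the fact, familiar from Champernowne's construction \cite{champ}, that the expansions of the positive integers contain every string of digits.

\begin{lemma}\label{sync}
Let $G$ be finite and let $X$ be a set of states that is mapped into itself by $\sigma_0$ and $\sigma_1$. Suppose that from every state some member of $X$ is reachable. Then there is a positive integer $m<2^{|G|^{2d+4}}$ such that $c(m)$ takes every state into $X$. Consequently $\ba_n(\bg)\in X$ for all $n\geqslant m$ and all $\bg\in G^d$.
\end{lemma}
\begin{proof}
Let $s=|G|^{d+2}$ be the number of states. A shortest path from a state to $X$ repeats no state, and so it has length at most $s-1$.

List the states outside $X$ as $\xi_1,\dots,\xi_k$, where $k\leqslant s-1$. Choose strings $w_1,\dots,w_k$ of length at most $s-1$ in turn, so that $w_j$ takes the image of $\xi_j$ under $w_1\cdots w_{j-1}$ into $X$. A state that has entered $X$ stays there. Hence the string $w=w_1\cdots w_k$ takes every state into $X$, and so does every string containing $w$ as a block of consecutive digits.

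Let $m$ be the integer with binary expansion $1w$. It has at most $(s-1)^2+1\leqslant s^2$ digits, so $m<2^{s^2}$, and $c(m)$ contains $w$. The last assertion follows because for $n\geqslant m$ the string $c(1)\cdots c(n)$ contains $c(m)$.
\end{proof}

Before proving Theorem \ref{descent} we show that it implies Corollary \ref{anylaw} and Theorem \ref{main}.

\begin{proof}[Deduction of Corollary $\ref{anylaw}$ from Theorem $\ref{descent}$]
Suppose that $w$ is a law in the Sylow $p$-subgroups of $G$, and let $n\geqslant 2^{|G|^{2d+4}}$. For each $\bg\in G^d$ the entries of $\ba_n(\bg)$ lie in a common Sylow $p$-subgroup, by Theorem \ref{descent}(a). Therefore $w(\ba_n(\bg))=1$.

Conversely, suppose that $w(\ba_n)$ is a law in $G$ for some $n$, and let $P$ be a Sylow $p$-subgroup. Let $R$ be the free group of rank $d$ in the variety generated by $P$, with basis $\bx$. Then $R$ embeds in a finite direct power of $P$, so it is a finite $p$-group and $w(\ba_n(\bx))=1$. By Theorem \ref{descent}(b) the endomorphism $\alpha$ of $R$ that takes $\bx$ to $\ba_n(\bx)$ is surjective, and hence it is an automorphism. Since $\alpha(w(\bx))=1$ we have $w(\bx)=1$. Thus $w$ is a law in $P$.
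\end{proof}

\begin{proof}[Deduction of Theorem $\ref{main}$]
The equivalence of (a), (b) and (c) is the case $d=2$, $w=[x,y]$ of Corollary \ref{anylaw}. For the last assertion, note that $a_{n+1}$ and $b_{n+1}$ are words in $a_n$ and $b_n$. So if $a_n(g,h)$ and $b_n(g,h)$ commute, then so do $a_{n+1}(g,h)$ and $b_{n+1}(g,h)$.
\end{proof}

\section{Descent to a $p$-subgroup}

In this section $f=t^p$.

\begin{lemma}\label{shrink}
Let $\bx$ be a clean state of a finite group, and suppose that $H=\langle\bx\rangle$ is not a $p$-group. Then some clean state reachable from $\bx$ generates a proper subgroup of $H$.
\end{lemma}
\begin{proof}
Let $Y$ be the set of clean states reachable from $\bx$, and suppose that every member of $Y$ generates $H$. By Lemma \ref{move}, if one entry of a member of $Y$ is multiplied on the right by $h^p$, for any $h\in H$, then the result is again in $Y$. Let $N$ be the subgroup generated by the $p$th powers in $H$. Repeating this step, we see that
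$$(x_1n_1,\dots,x_dn_d)\in Y\qquad\text{for all } n_1,\dots,n_d\in N.$$

The subgroup $N$ is normal in $H$, and $H/N$ has exponent dividing $p$, so it is a $p$-group. Hence $H=PN$ for a Sylow $p$-subgroup $P$ of $H$. We may therefore choose the elements $n_i$ with $x_in_i\in P$ for all $i$. The resulting member of $Y$ generates a subgroup of $P$, and $P\neq H$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{descent}$]
(a) Let $X$ be the set of states $\xi$ of $G$ for which $\langle\xi\rangle$ is a $p$-group. By Lemma \ref{basic}(a), it is mapped into itself by $\sigma_0$ and $\sigma_1$. Let $\xi$ be any state. Some clean states are reachable from $\xi$, by Lemma \ref{basic}(b); choose one of them, $\bx$, with $|\langle\bx\rangle|$ as small as possible. Lemma \ref{shrink} shows that $\bx\in X$. The assertion now follows from Lemma \ref{sync}.

(b) All entries of all states reachable from $\bg$ lie in $H$. Since $H$ is a finite $p$-group, its $p$th powers lie in its Frattini subgroup $\Phi(H)$. Thus, modulo $\Phi(H)$, the map $\sigma_0$ fixes the first $d$ entries of such a state and $\sigma_1$ permutes them cyclically. It follows that $\ba_n(\bg)$ is congruent modulo $\Phi(H)$ to a cyclic permutation of $\bg$, and so it generates $H$.
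\end{proof}

The proof of (a) does not require the initial state to be clean. So we may also start from four free generators $(x,y,z,t)$ and take the commutator of the first two entries at each stage. This gives a characterizing sequence in four variables, which becomes $(u_n)$ on putting $z=t=1$. Thus two endomorphisms of $F_4$ can do what, by Theorem \ref{limits}(a), one endomorphism cannot do in any rank.

\section{Groups with all Sylow subgroups abelian}

In this section $d=2$ and $f=[t,y]$, and nilpotent groups take the place of $p$-groups.

\begin{lemma}\label{shrinknil}
Let $\bx$ be a clean state of a finite group, and suppose that $H=\langle\bx\rangle$ is not nilpotent. Then some clean state reachable from $\bx$ generates a proper subgroup of $H$.
\end{lemma}
\begin{proof}
Again let $Y$ be the set of clean states reachable from $\bx$, and suppose that all of them generate $H$. Let $(a,b)\in Y$. By Lemma \ref{move} we have $(a,b[h,a])\in Y$ for every $h\in H$. The first entry is unchanged, so repetition gives $(a,bn)\in Y$ for all $n$ in the subgroup
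$$N=\langle\,[h,a]\mid h\in H\,\rangle.$$
The identity $[h,a]^k=[hk,a][k,a]^{-1}$ shows that $N$ is normal in $H$. The group $H/N$ is generated by two elements, one of which is central, and so it is abelian. Hence $N$ is the derived subgroup $H'$. The same argument applies with the two entries interchanged. Therefore $(x_1n_1,x_2n_2)\in Y$ for all $n_1,n_2\in H'$.

Since $H$ is not nilpotent, it has a maximal subgroup $M$ that is not normal. Then $M$ does not contain $H'$, so $H=MH'$. We may thus choose $n_1,n_2$ with $x_1n_1,\,x_2n_2\in M$, and this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{Agroups}$]
Let $X$ be the set of states $\xi$ of $G$ with $\langle\xi\rangle$ nilpotent. As in the proof of Theorem \ref{descent}(a), Lemmas \ref{basic} and \ref{shrinknil} show that Lemma \ref{sync} applies to $X$. So for $n\geqslant2^{|G|^8}$ and $\bg\in G^2$ the pair $\ba_n(\bg)$ generates a nilpotent subgroup. If all Sylow subgroups of $G$ are abelian then this subgroup is abelian, and $v_n(\bg)=1$.

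Otherwise there is a pair $\bg$ generating a non-abelian subgroup $H$ of prime power order. Since $H'\leqslant\Phi(H)$, the argument for Theorem \ref{descent}(b) shows that $\ba_n(\bg)$ generates $H$ for every $n$. Hence $v_n(\bg)\neq1$ for every $n$.
\end{proof}

\section{A convergent sequence}

We return to $f=t^p$ and arbitrary $d\geqslant2$. Free pro-$p$ groups are projective as profinite groups (see Gruenberg \cite{gruenberg}), and so the free profinite group of rank $d$ retracts onto a free pro-$p$ subgroup of rank $d$. The maps $\tau_n$ give an explicit retraction. We use the device by which Reilly and Zhang \cite{RZ} and Almeida and Volkov \cite{AV} construct idempotents in the minimal ideals of free profinite semigroups. Let $e_0$ be the identity map and
$$e_n=(e_{n-1}\circ\tau_n\circ e_{n-1})^{n!}\qquad(n\geqslant1),$$
where the power is taken under composition. Each $e_n$ is given by a $d$-tuple of words.

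\begin{corollary}
For each finite group $G$, the map $e_n\colon G^d\to G^d$ is independent of $n$ for large $n$. All values of the limiting map generate $p$-subgroups, and it fixes every tuple that generates a $p$-subgroup.
\end{corollary}
\begin{proof}
Let $n\geqslant|G|^d$. The $n!$th power of any map from $G^d$ to itself is idempotent, so $e_n$ is idempotent, and therefore
$$e_n\circ e_{n+1}=e_{n+1}\circ e_n=e_{n+1}.$$
Thus the images of these maps form a descending chain, which is eventually constant. If $e_n$ and $e_{n+1}$ have the same image, then $e_{n+1}$ fixes this image pointwise, and $e_{n+1}=e_{n+1}\circ e_n=e_n$. This proves the first assertion.

By Lemma \ref{sync} and the proof of Theorem \ref{descent}(a), there is an $m$ such that all values of $\tau_m$ generate $p$-subgroups. This property of a tuple is preserved by all maps given by words. For $n\geqslant m$ the map $e_n$ is a composite of such maps, one of which is $\tau_m$, and so all its values generate $p$-subgroups.

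Finally let $P$ be a $p$-subgroup of $G$, and let $R$ be the free group of rank $d$ in the variety generated by $P$. The argument for Theorem \ref{descent}(b) shows that each $\tau_j$ takes a basis of $R$ to a generating tuple, and so it defines an automorphism of the finite group $R$. If we identify $P^d$ with $\mathrm{Hom}(R,P)$, then $\tau_j$ acts by composition with this automorphism. Hence each $\tau_j$, and so each $e_n$, permutes $P^d$. An idempotent permutation is the identity, and the last assertion follows.
\end{proof}

In particular, for $d=2$ the commutators of the two components of the maps $e_n$ converge in the free profinite group. Their limit is a single profinite identity that defines the finite groups with abelian Sylow $p$-subgroups.

\section{Simpler recursions}

It remains to prove Theorem \ref{limits}. We use the following theorem of Borisov and Sapir \cite[Theorem 1.4]{BS}.

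\begin{lemma}\label{BSlemma}
Let $\Psi$ be a polynomial map of affine $N$-space to itself, defined over $\F_q$, and let $V$ be the Zariski closure of the image of $\Psi^N$ over $\overline{\F}_q$. Then the points $(a_1,\dots,a_N)\in V$ such that $\Psi(a_1,\dots,a_N)=(a_1^Q,\dots,a_N^Q)$ for some power $Q$ of $q$ are Zariski dense in $V$.
\end{lemma}

Each of these points is periodic under $\Psi$, because $\Psi$ commutes with the Frobenius map and the coordinates lie in a finite field. The proof of (a) below is the argument of \cite[Section 2]{BS}, carried out in characteristic $2$.

\begin{proof}[Proof of Theorem $\ref{limits}$]
(a) Suppose that $(\phi^n(w))$ characterizes the finite groups with abelian Sylow $p$-subgroups. Not all finite groups lie in this class, so $\phi^n(w)\neq1$ in $F_k$ for some $n\geqslant4k$. Fix such an $n$.

Let $x_1,\dots,x_k$ be a basis of $F_k$. For a reduced word $v$, let $\bar v$ be the polynomial function of $k$ matrices of size $2\times2$ obtained from $v$ by replacing inverses with adjugates. On tuples of invertible matrices, $\bar v$ agrees with $v$ up to a non-zero scalar, and on tuples from $\SL_2$ it agrees with $v$ exactly. Put
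$$\Psi=\big(\overline{\phi(x_1)},\dots,\overline{\phi(x_k)}\big).$$
This is a polynomial map of affine $4k$-space over $\F_2$. Let $V$ be as in Lemma \ref{BSlemma}, and let $U$ be the open subset of $V$ on which all $k$ matrices are invertible and $\bar w$ is not scalar.

We claim that $U$ is not empty. The group $\SL_2(\F_2(T))$ has non-abelian free subgroups, so the word map defined by $\phi^n(w)$ is not identically $1$ on the variety $\SL_2^k$ in characteristic $2$. Hence it takes a value other than $1$ at some $\bg\in\SL_2(\overline{\F}_2)^k$. This value is $w(\Psi^n(\bg))$. The only scalar matrix in $\SL_2(\overline{\F}_2)$ is the identity, and $\Psi^n(\bg)\in V$ because $n\geqslant4k$. So $\Psi^n(\bg)\in U$, as claimed.

By Lemma \ref{BSlemma}, the set $U$ contains a periodic point of $\Psi$. Let $\ell$ be its period, and suppose that its coordinates lie in $\F_{2^m}$. Its image $\mathbf h$ in $\PGL_2(2^m)^k$ satisfies
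$$\phi^{j\ell}(w)(\mathbf h)=w(\mathbf h)\neq1\qquad\text{for all } j\geqslant1.$$
Thus infinitely many terms of the sequence fail to be laws in $\PGL_2(2^m)\cong\SL_2(2^m)$. But the Sylow $2$-subgroups of this group are elementary abelian and its other Sylow subgroups are cyclic. This is a contradiction.

(b) Suppose that there is such a sequence. Applying property (b) of Theorem \ref{descent} to a basis of the elementary abelian group of order $p^d$, we see that each of the composite endomorphisms has determinant prime to $p$ on $F_d/F_d'$. So each endomorphism that is actually used has non-zero determinant. There are only finitely many of them, and we can choose a prime $\ell\neq p$ dividing none of their determinants. Then every term of the sequence takes a basis of the elementary abelian group of order $\ell^d$ to a basis. This contradicts property (a) of Theorem \ref{descent}.
\end{proof}

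\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{AV} J.\ Almeida and M.V.\ Volkov, Profinite identities for finite semigroups whose subgroups belong to a given pseudovariety, \emph{J.\ Algebra Appl.} \textbf{2} (2003), 137--163.

\bibitem{six} T.\ Bandman, G.-M.\ Greuel, F.\ Grunewald, B.\ Kunyavski\u{\i}, G.\ Pfister and E.\ Plotkin, Identities for finite solvable groups and equations in finite simple groups, \emph{Compos.\ Math.} \textbf{142} (2006), 734--764.

\bibitem{BE} A.\ Belov and A.\ Erschler, No iterated identities satisfied by all finite groups, arXiv:1710.04084.

\bibitem{BS} A.\ Borisov and M.\ Sapir, Polynomial maps over finite fields and residual finiteness of mapping tori of group endomorphisms, \emph{Invent.\ Math.} \textbf{160} (2005), 341--356; arXiv:math/0309121.

\bibitem{brandl} R.\ Brandl, Finite varieties and groups with Sylow $p$-subgroups of low class, \emph{J.\ Austral.\ Math.\ Soc.\ Ser.\ A} \textbf{31} (1981), 464--469.

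\bibitem{BW} R.\ Brandl and J.S.\ Wilson, Characterization of finite soluble groups by laws in a small number of variables, \emph{J.\ Algebra} \textbf{116} (1988), 334--341.

\bibitem{BWW} J.N.\ Bray, J.S.\ Wilson and R.A.\ Wilson, A characterization of finite soluble groups by laws in two variables, \emph{Bull.\ London Math.\ Soc.} \textbf{37} (2005), 179--186.

\bibitem{champ} D.G.\ Champernowne, The construction of decimals normal in the scale of ten, \emph{J.\ London Math.\ Soc.} \textbf{8} (1933), 254--260.

\bibitem{ES} S.\ Eilenberg and M.P.\ Sch\"utzenberger, On pseudovarieties, \emph{Adv.\ Math.} \textbf{19} (1976), 413--418.

\bibitem{gruenberg} K.W.\ Gruenberg, Projective profinite groups, \emph{J.\ London Math.\ Soc.} \textbf{42} (1967), 155--165.

\bibitem{kourovka} E.I.\ Khukhro and V.D.\ Mazurov (eds.), \emph{Unsolved problems in group theory. The Kourovka Notebook}, arXiv:1401.0300.

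\bibitem{RZ} N.R.\ Reilly and S.\ Zhang, Decomposition of the lattice of pseudovarieties of finite semigroups induced by bands, \emph{Algebra Universalis} \textbf{44} (2000), 217--239.

\bibitem{volkov} M.V.\ Volkov, Synchronizing automata and the \v{C}ern\'y conjecture, in \emph{Language and automata theory and applications}, Lecture Notes in Comput.\ Sci.\ \textbf{5196}, Springer, 2008, 11--27.

\bibitem{zorn} M.\ Zorn, Nilpotency of finite groups, \emph{Bull.\ Amer.\ Math.\ Soc.} \textbf{42} (1936), 485--486.

\end{thebibliography}

\end{document}
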